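# Pinning Control of Spatiotemporal Chaos at the Entropy Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal density of fixed pinning sites that holds a noisy coupled map lattice near its unstable homogeneous state, in every dimension $d\ge2$. As the noise amplitude $\sigma$ tends to zero, it equals $(h+o(1))/\ln(1/\sigma)$, where $h$ is the sum of the positive Lyapunov exponents of that state per site. No arrangement of controllers and no feedback law does better. The optimal scheme applies a weak periodic drive, so that the nonlinearity turns different frequencies of one control signal into different spatial patterns. At weak coupling it needs fewer controllers, by an arbitrarily large factor, than any scheme for the linearized lattice.

---

An extended chaotic system is always noisy, and it can usually be forced at only a few places. The number of controllers needed per unit volume is therefore the basic measure of how hard it is to control.

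This letter computes that number for weak noise. Which property of the dynamics sets it? Does the attenuation of the control signal between the controllers matter? Is nonlinearity only an obstacle?

We study the coupled map lattice on a $d$-dimensional torus of side $L$,

$$
z_i^t=f\big((Dz^{t-1})_i\big)+u_i^t+w_i^t,\qquad (Dz)_i=(1-2\epsilon)z_i+\frac{\epsilon}{d}\sum_{j\sim i}z_j. \tag{1}
$$

The noise obeys $|w_i^t|\le\sigma$. The control $u^t$ vanishes outside a fixed set of pinning sites and may be any measurable function of the earlier states. The map $f$ is $C^3$ near a fixed point $z^*$, and

$$
\alpha=f'(z^*)<-1,\qquad f''(z^*)\neq0,\qquad 0<4\epsilon<1+1/|\alpha|. \tag{2}
$$

This includes $f(z)=az(1-z)$ with $3<a\le4$ and $0<\epsilon<3/8$. Write $x=z-z^*$ and $F(x)=f(z^*+Dx)-z^*$. The Jacobian $A=\alpha D$ has multipliers

$$
\gamma_k=\alpha\Big(1-2\epsilon+\frac{2\epsilon}{d}\sum_{j=1}^d\cos k_j\Big)<1 .
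$$

We set

$$
\lambda_k=\ln|\gamma_k|,\qquad \lambda_{\max}=\ln|\alpha|,\qquad h=\int_{[0,2\pi]^d}\max(\lambda_k,0)\,\frac{d^dk}{(2\pi)^d}. \tag{3}
$$

Let $\rho_{\min}$ be the smallest fraction of pinning sites for which some initial state and some feedback keep $|x_i^t|\le\delta$ for all $i$, all $t$ and every noise sequence.

Hu and Qu [1] controlled such lattices with dense periodic arrays. Grigoriev, Cross and Schuster [2] showed that for $d=1$ pairs of pinnings can be much sparser. Their heuristic estimates amount to

$$
\rho_{\min}\ln(1/\sigma)\approx\max\{2\lambda_{\max},\ \lambda_{\max}+\ln(1/\epsilon)\}. \tag{4}
$$

They left open the extension of their nonlinear scheme to higher dimensions. Egolf and Socolar [3] found that a linear controller which amplifies noise by a factor $\Gamma$ fails, through the nonlinearity, at $\sigma\sim\Gamma^{-2}$. Grigoriev and Handel [4] calculated the exponential growth of $\Gamma$ with the spacing for particular controllers. Rigorous bounds on control energy are known for linear networks [5,6]. Entropy bounds are known for the information a controller must transmit [7], but these do not say whether sparse fixed actuators can deliver it.

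We show that they can. *Assume (2) and $d\ge2$. Let $\sigma\to0$ with $L\ge|\ln\sigma|^5$, $\delta\le|\ln\sigma|^{-2d-3}$ and $\ln\delta/\ln\sigma\to0$. Then*

$$
\boxed{\ \rho_{\min}=\frac{h+o(1)}{\ln(1/\sigma)}\ } \tag{5}
$$

The constant $h$ is less than $\lambda_{\max}$, however weak the coupling. As an example take $d=2$ and the values $a=4$, $\epsilon=0.33$ used in [2]. With $Y=0.66(\cos k_1+\cos k_2)$ we have $\max(\lambda_k,0)\le(Y-0.32)_+\le Y_+^2/1.28$. Hence $h<0.18$, whereas $2\lambda_{\max}>1.38$.

We begin with the lower bound, which adapts the volume counting behind the data-rate theorems [7]. Suppose that density $\rho$ suffices. Some cube of side $\ell=\lceil\ln^2\sigma\rceil$, with $N=\ell^d$ sites, contains at most $\rho N$ pinnings. Switch off the noise outside the cube and count its faces as pinnings. It then evolves as a periodic lattice with inputs of size at most $C\delta$ on $m\le(\rho+2d/\ell)N$ sites. Throughout, $C$ denotes constants depending only on $f,\epsilon,d$.

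Take independent uniform noise in the cube for $T$ steps. Round the inputs to multiples of $\sigma$, and add the rounding errors to the noise. There are at most $(C\delta/\sigma)^{mT}$ rounded input sequences. By causality, the modified noise has joint density at most $(2\sigma)^{-NT}$. It lies in a box of volume $2^{mT}(2\sigma)^{NT}$.

The moduli $|\gamma_k|$ leave a gap of width at least $1/(\ell(N+1))$ in $[1,1+1/\ell]$. Let $A_+$ be the part of $A$ above this gap. Fix the rounded inputs and all of the modified noise except the $+$ component at the first step.

The difference of two orbits that stay within the tolerance obeys $y^{t+1}=(A+E_t)y^t$ with $\|E_t\|_2\le C\delta$. Since $\delta$ is much smaller than the gap, $y^t$ remains in the cone $\|y_-\|_2\le\|y_+\|_2$. On such orbits $x_+^t$ is therefore a $(1+C\delta)$-Lipschitz function of $A_+^{-1}x_+^{t+1}$. So the surviving values of $x_+^1$ have volume at most $[(1+C\delta)^N/|\det A_+|]^T$, up to a factor independent of $T$.

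Integrate over the remaining noise and sum over the rounded inputs. The survival probability is one, so letting $T\to\infty$ gives

$$
m\ln(C\delta/\sigma)\ge\ln|\det A_+|-CN\delta=N(h-o(1)). \tag{6}
$$

This proves the lower bound in (5), in every dimension.

Two short arguments show that attaining it requires both the nonlinearity and $d\ge2$. Each compares a noiseless run with a run that receives a single kick.

First let $f$ be affine and $\epsilon<\epsilon_0=(1-|\alpha|^{-1/2})/4$. We argue in the spirit of [5,6]. In the same cube, let $B$ be the input matrix and $j=\lceil N/m\rceil-1$. Choose a unit vector $e$ orthogonal to the columns of $B,AB,\dots,A^{j-1}B$. For this fixed $e$, the function $e^\dagger A^{-t}B$ of the coupling vanishes to order $j$ at zero. It is bounded by $|\alpha|^{-t/2}$ on the complex disc of radius $\epsilon_0$. Cancelling the kick $\sigma e$ requires $\sigma e=-\sum_{t\ge1}A^{-t}Bv^t$ with $\|v^t\|_2\le C\sqrt N\delta$. The Schwarz lemma gives $\sigma\le C\sqrt N\delta(\epsilon/\epsilon_0)^j$, so

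$$
\rho_{\min}\ln(1/\sigma)\ge\ln(\epsilon_0/\epsilon)-o(1)\qquad(f\text{ affine}). \tag{7}
$$

Next let $d=1$, with $f$ nonlinear and $\epsilon$ small. Kick a site at distance at least $1/(2\rho)-1$ from all pinnings. Let $Y_j$ be the supremum of the difference between the runs, over all times and all sites at distance at least $j$. For $j\ge1$, eq. (1) gives $Y_j\ge(|\alpha|-C\delta)[(1-2\epsilon)Y_j-2\epsilon Y_{j-1}]$. Thus $Y_j\le C\epsilon Y_{j-1}$, and

$$
\rho_{\min}\ln(1/\sigma)\ge\tfrac12\ln\frac1{C\epsilon}-o(1)\qquad(d=1). \tag{8}
$$

Both (7) and (8) diverge at weak coupling, while $h$ stays bounded.

We now construct the optimal scheme. It stabilizes a small driven orbit in place of the fixed point, which is the idea of Coron's return method [8]. Prescribed time dependence is known to make linear networks easier to control [9]. Here the pinnings must generate that time dependence themselves.

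Fix a small $\eta>0$ and then a large integer $r$. Let $n\to\infty$, and put

$$
V=r^{d-1}n,\qquad \Theta=\eta^8V,\qquad \ell=V^3 .
$$

From now on $O$ and $o$ refer to this limit, and $\lesssim$ hides a factor $V^{O(1)}$.

Cut the lattice into cubes of side $\ell$, and pin their faces and all leftover sites. As in the one-dimensional scheme of [2], the faces can impose exact periodic boundary conditions on each cube. Since $V$ will be proportional to $\ln(1/\sigma)$, this costs a density $o(1/V)$. It remains to control one periodic cube.

The main pinnings form the sublattice $\Lambda=(r\mathbb Z)^{d-1}\times n\mathbb Z$, of density $1/V$. Wave vectors fall into *classes* of $V$ modes, the cosets of the reciprocal lattice $\Lambda^*$. An input on $\Lambda$ supplies one independent scalar signal $v^t$ to each class, and this signal acts equally on all modes of the class. We work with complex signals and take real parts at the end.

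The response to a disturbance will have a prescribed envelope $e^{g(t)}$. Let $\mu$ be the distribution of $\lambda_k$ for uniform $k$; it has no atoms. Define

$$
t(\lambda)=V\big[(1+4\eta)\,\mu([\lambda,\infty))+\eta(\lambda_{\max}+1-\lambda)\big],\qquad-\eta\le\lambda\le\lambda_{\max}+1. \tag{9}
$$

Let $g(0)=0$, and let $g'$ be the inverse of this function, continued by the constant $-\eta$. Then $g$ is concave, $g'$ is Lipschitz with constant $1/(\eta V)$, and

$$
\max g\le(h+C\eta)V. \tag{10}
$$

Choose an integer $T=O(V)$ with $T\ge t(-\eta)+V$ and $g(T)\le-V$. The ratio $T/V$ is bounded in terms of $\eta$, independently of $r$. Fields on $0\le t\le T$ are measured by $\|y\|_g=\max_{i,t}e^{-g(t)}|y_i^t|$.

Call a mode *active* if $\lambda_k>-\eta$. We take $\eta$ so small that all modes with $\lambda_k\ge-2\eta$ have $\gamma_k<0$. For an active mode put $t_k=t(\lambda_k)\in[\eta V,T-V]$ and

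$$
\psi_k(t)=e^{g(t)-g(t_k)-\lambda_k(t-t_k)}\le1,\qquad \Pi_k(w)=\sum_t(-1)^t\psi_k(t)e^{-g(t)}w_k^t ,
$$

where $w_k^t$ is a Fourier coefficient. The weights in $\Pi_k$ are proportional to $\gamma_k^{-t}$.

Let $(\mathcal Ly)^t=y^t-Ay^{t-1}$, with $y^{-1}=0$. For every $w$ there is a $y$, linear in $w$, with

$$
\|y\|_g\lesssim\|w\|_g,\qquad \|\mathcal Ly-w\|_g\lesssim\max_k|\Pi_k(w)|. \tag{11}
$$

To find it, solve forward for the inactive modes. For an active mode solve forward until $t_k$, and backward from $y_k^T=0$ down to $t_k$. None of these evolutions increases the weighted amplitude. The mismatch at $t_k$ is fixed by the identity $\Pi_k(\mathcal Ly)=0$. The task of the control is thus to cancel the numbers $\Pi_k$.

We will use signals that have almost no linear effect on these numbers. Divide time into blocks $[t_0,t_0+b)$ of length $b=\lfloor\eta^6V\rfloor$, omitting those within $b$ of the ends of $[0,T]$. A signal in a block is *quiet* if $\hat v(z)=\sum_tv^tz^{-t}$ vanishes to order $\lceil\eta b\rceil$ at $z=-e^{g'(t_0)}$. Sums of such signals are also called quiet. For small $\eta$, every quiet input $v$ has an approximate response $Gv$, linear in $v$, with

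$$
\|Gv\|_g\le e^{\Theta}\|v\|_g,\qquad\|\mathcal LGv-v\|_g\le e^{-20\Theta}\|v\|_g. \tag{12}
$$

It suffices to check this for one block. Solve forward for modes with $\lambda_k\le g'(t_0)$ and backward for the others, and cut off the solutions $b$ steps outside the block. On this range $g$ differs from its tangent at $t_0$ by at most $2\eta^{11}V$, which gives the first bound. The residual at the cutoff time $t$ is $-\gamma_k^t\hat v(\gamma_k)$. If $|\lambda_k-g'(t_0)|\ge\eta/10$, it has decayed by $e^{-\eta b/10}$ relative to the tangent weight.

For the remaining modes, regard the normalized $\hat v$ as a polynomial of degree less than $b$ in $\zeta=-e^{g'(t_0)}/z$. It is $\lesssim e^{\eta b}$ for $|\zeta-1|\le\eta$. By the Schwarz lemma it is $\lesssim e^{-\eta b}$ for $|\zeta-1|\le\eta/e^2$, which covers these modes. This proves (12).

Quiet signals act through the drive. Apply $pP(t)$ at all sites of $\Lambda$, where

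$$
p=e^{-10\Theta},\qquad P(t)=\sum_\theta P_\theta e^{i\theta t},\qquad P_{-\theta}=\overline{P_\theta},\qquad|P_\theta|\le2 .
$$

The frequencies $\theta$ are the multiples of $2\pi/Q$, with $Q=4T+1$, on the two arcs $\theta_0\le|\theta|\le\pi-\theta_0$. The small constant $\theta_0$ is chosen below.

Since $Q$ is odd and $\max\gamma_k<1$, the linear equation on $Q$-periodic fields has an inverse of norm $\lesssim1$. The contraction principle then gives an exact noiseless periodic orbit $X=pX_1+X_2$. Here $X_1$ is the linear response to $P$, and $|X_2|\lesssim p^2$.

Linearize about this orbit, starting at any phase $s$. Up to an operator of norm $\lesssim p^2$, the result is

$$
\mathcal L_X=\mathcal L-pH,\qquad(Hy)_i^t=\frac{f''(z^*)}{\alpha^2}\,(AX_1^{s+t-1})_i\,(Ay^{t-1})_i. \tag{13}
$$

To evaluate $\Pi_k(HGv)$, transform the finitely supported response $Gv$ at $z=\gamma_ke^{-i\theta}$. These points stay away from the real axis, so the residual in (12) contributes $\lesssim e^{-20\Theta}\|v\|_g$. Up to this error, $\Pi_k(HGv)$ equals $f''(z^*)\alpha^{-2}(M\tilde v)_k$, where $\tilde v^t=e^{-g(t)}v^t$ and

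$$
M=\sum_\theta P_\theta M_\theta,\qquad(M_\theta\tilde v)_k=e^{i\theta s}c_n(\theta,k)\sum_t(-1)^te^{i\theta t}\psi_k(t)\tilde v^t, \tag{14}
$$

$$
c_n(\theta,k)=\frac1V\sum_{m\in\Lambda^*}\frac{\gamma_m}{e^{i\theta}-\gamma_m}\;\frac{\gamma_{k-m}}{\gamma_ke^{-i\theta}-\gamma_{k-m}}. \tag{15}
$$

For each class, $M$ maps the quiet signals, with the Euclidean norm of $\tilde v$, to the active modes. The central estimate, proved below, is the following. *There is a drive such that, for all phases and all but $O(\ell^{d-1})$ exceptional classes,*

$$
MM^\dagger\ge e^{-2\Theta}I. \tag{16}
$$

Let us first see why (16) implies (5). The exceptional classes contain a fraction $O(V^{-2})$ of all modes. Add equally many extra pinnings, placed to maximize the modulus of the corresponding minor of the Fourier matrix. By Cramer's rule, the effect of any site on the exceptional modes is a combination of the effects of these pinnings, with coefficients of modulus at most one. Given $\|w\|_g=1$, an extra input $u_e$ with $\|u_e\|_g\lesssim1$ therefore removes all exceptional components from $w+u_e$.

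By (16) there is a quiet $v$ with $\|v\|_g\lesssim e^\Theta$ and $|\Pi_k(w+u_e+HGv)|\lesssim e^{-19\Theta}$ for all active $k$. Let $y'$ be the field that (11) assigns to $w+u_e+HGv$. Put $y=y'+Gv/p$ and $u=u_e+v/p$. Equations (12) and (13) give

$$
\|\mathcal L_Xy-u-w\|_g\lesssim e^{-8\Theta},\qquad\|y\|_g+\|u\|_g\lesssim e^{12\Theta}.
$$

Iterating removes the error. Hence $(y,u)\mapsto\mathcal L_Xy-u$ has a right inverse of norm at most $e^{13\Theta}$.

Now choose the largest $n$ for which

$$
\sigma\le\exp(-\max g-27\Theta), \tag{17}
$$

and start from $x^0=X^0$. The controller writes the state as $x^t=X^t+\sum_{j\le t}y_{(j)}^t$, with one correction for each time $j$. On observing $x^j$ it knows the whole sequence $Z=X+\sum_{j'<j}y_{(j')}$. It sets $y_{(j)}^j=x^j-Z^j$ and plans the next $T+1$ steps by solving

$$
y_{(j)}^t=F(Z^{t-1}+y_{(j)}^{t-1})-F(Z^{t-1})+u_{(j)}^t. \tag{18}
$$

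Afterwards $y_{(j)}$ and $u_{(j)}$ are set to zero. The applied control is the drive plus all planned inputs.

We claim inductively that $|y_{(j)}^j|\le2\sigma$, and that (18) has a solution of weighted norm at most $C\sigma e^{13\Theta}$. By (17), all corrections of this size together have amplitude $\lesssim e^{-14\Theta}$. The difference between (18) and its linearization about $X$ thus has Lipschitz constant $\lesssim e^{-14\Theta}$ in the weighted norm. Composed with the right inverse it is a contraction, which gives the solution.

The equations (18) telescope in $j$. Each new discrepancy is therefore the new noise plus the remnant of one expired correction. That remnant is at most $C\sigma e^{13\Theta+g(T)}\le\sigma$, which closes the induction.

Thus $|x_i^t|\lesssim e^{-10\Theta}$ at all times. This is bounded by a positive power of $\sigma$, and so by $\delta$. By (10) and (17) the density is at most $(h+C\eta+o(1))/\ln(1/\sigma)$. Since $\eta$ is arbitrary, (5) follows.

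The estimate (16) rests on a rank property of the factors (15). For a nonzero vector $(a_k)$ on the active modes of a class, define

$$
\Phi(t)=\ln\max_k|a_k|e^{-\lambda_kt},\qquad\mathcal T_{\theta t}=e^{i\theta t-\Phi(t)}\sum_ka_ke^{-\lambda_kt}c_n(\theta,k). \tag{19}
$$

*For every $\beta>0$ one can choose $\theta_0$, and then any sufficiently large $r$, so that the following holds for large $n$. Outside $O(\ell^{d-1})$ exceptional classes, and for every $a$, at most $\eta^6V$ of the $T+1$ singular values of $\mathcal T$ lie below $e^{-\beta V}$.*

We deduce (16) from this property and prove the property last. The deduction is a quantitative form of Flanders' observation [10]: in a linear space of matrices, every member maps the kernel of a member of maximal rank into its range.

Put

$$
W=MM^\dagger+e^{-2\Theta}I,\qquad S=I-M^\dagger W^{-1}M.
$$

Choose the real and imaginary parts of $P_\theta$, $\theta>0$, independently and uniformly in $[0,1]$. The exterior product of the rows of $\hat M=(M\ \ e^{-\Theta}I)$ is a nonvanishing vector polynomial of degree at most $V$ in each of these coordinates. When normalized, it traces a spherical curve that meets almost every real hyperplane through the origin at most $V$ times. By Crofton's formula this curve has length at most $\pi V$.

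The speed of the curve is at least the Hilbert–Schmidt norm of $W^{-1/2}\hat M'(I-\hat M^\dagger W^{-1}\hat M)$, and hence at least $\|W^{-1/2}M'S\|$. Here the prime is the derivative in the chosen coordinate. There are only $V^{O(1)}$ coordinates, phases and classes. Averaging therefore yields one drive for which

$$
\|W^{-1/2}M_\theta S\|\lesssim1\quad\text{for all frequencies, phases and classes.} \tag{20}
$$

Fix a phase and a nonexceptional class. A suitably scaled Gaussian row vector $\zeta$ satisfies, with positive probability, both $\|\zeta\|\lesssim1$ and

$$
|a_k|^2\ge(W^{-1})_{kk}\ \text{ for all }k,\qquad\text{where } a=\zeta W^{-1/2}. \tag{21}
$$

Use this $a$ in (19), and let $\phi=g+\Phi+{}$the constant normalizations of the $\psi_k$; precisely, put

$$
\phi(t)=\ln\max_k|a_k|\psi_k(t),
$$

and form $\mathcal T$ from the coefficients $a_ke^{\lambda_kt_k-g(t_k)}$. Then (20) gives

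$$
\|\mathcal T\,(-1)^te^{\phi(t)}S\tilde v\|\lesssim\|\tilde v\|. \tag{22}
$$

Choose $c>0$ so that every interval of length $c$ has $\mu$-measure at most $\eta^6$, and set $\beta=\min(\eta^9,c\eta^6/3)$. Let $\mathcal I$, with ends $t_1<t_2$, be a component of $\{t\in[0,T]:\phi(t)>2\beta V\}$. We show that $\mathcal I$ is short.

Let $\mathcal N$ be the space of quiet signals that are supported in $\mathcal I$, at distance at least $b$ from its ends, and satisfy

$$
(M\tilde v)_k=0\quad\text{whenever}\quad g'(t_2)-c\le\lambda_k\le g'(t_1)+c.
$$

A class is a shifted grid of mesh at most $2\pi/r$. For large $r$ its exponents are therefore distributed according to $\mu$, with error at most $\eta^6$ on every interval. By (9) there are at most $|\mathcal I|/(1+4\eta)+C\eta^6V$ such constraints. Hence

$$
\dim\mathcal N\ge(1-2\eta)|\mathcal I|-\frac{|\mathcal I|}{1+4\eta}-C\eta^6V\ge\eta|\mathcal I|-C\eta^6V. \tag{23}
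$$

If an active mode has $\lambda_k<g'(t_2)-c$, then $t_2<T$, so $\phi(t_2)=2\beta V$. On the support of $\mathcal N$ this gives $|a_k|\psi_k(t)\le e^{2\beta V-cb}$, which is exponentially small. Modes with $\lambda_k>g'(t_1)+c$ are treated in the same way at $t_1$. By (21), every $\tilde v\in\mathcal N$ satisfies

$$
\|\tilde v-S\tilde v\|\le\|W^{-1/2}M\tilde v\|\le\sum_k|a_k||(M\tilde v)_k|\le\tfrac12\|\tilde v\|.
$$

Consequently $\|e^\phi S\tilde v\|\ge\frac12e^{2\beta V}\|\tilde v\|$. Equation (22) and the rank property now force $\dim\mathcal N\le\eta^6V$. By (23), $|\mathcal I|\le C\eta^5V$.

In particular, a component containing some $t_k$ reaches neither $0$ nor $T$. The function $\phi(t)+t^2/(2\eta V)$ is convex, so

$$
\ln|a_k|\le\phi(t_k)\le2\beta V+\frac{(C\eta^5V)^2}{8\eta V}\le C\eta^9V .
$$

Thus $\operatorname{tr}W^{-1}\le Ve^{C\eta^9V}\le\frac12e^{2\Theta}$ for small $\eta$. This is (16).

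It remains to prove the rank property. We choose $\theta_0$, $R$, $\xi$, $\tau/V$ and $1/r$ small in this order, each depending on $\eta$, $\beta$ and its predecessors. Here $\tau$ is an integer, and we require $R\le\theta_0^2/8$ and $n\le\xi\tau$.

Replace the average over $m_d$ in (15) by an integral, and call the result $c(\theta,k)$. The denominators stay away from zero when $\theta$, $k$ and $m_d$ move into the complex domain by a distance $c_0>0$ that does not depend on $R$ or $r$. Hence $c_n=c+O(e^{-c_0n})$.

Write $(k_1,\dots,k_{d-1})=q+2\pi j/r$. Within a class $q$ is fixed, and $j$ labels $r^{d-1}$ *chains* of $n$ modes each. The function $c$ is even and periodic in $k_d$. On chain $j$ it is therefore a holomorphic function $c_j(\theta;q,\lambda)$, where $\gamma_k=-e^\lambda$.

Cover the range of $(q,\lambda)$ by finitely many real cubes of side $R$. Around each take the concentric polydisc of radius $6R$, and retain the chains that have real $k_d$ at some real point of it. For small $R$ their $c_j$ are bounded and holomorphic on that polydisc, for $\theta$ in a connected neighborhood $\Omega$ of either arc.

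*For generic $(q,\lambda)$, these $c_j$ are linearly independent functions of $\theta\in\Omega$.* To prove this, put $\omega=e^{i\theta}$ and $\nu=\alpha\epsilon/d$, and write

$$
z=\gamma_k=B_j+\nu(\kappa+1/\kappa),\qquad\kappa=e^{\pm ik_d}.
$$

For generic $q$ the numbers $B_j$ are distinct. Also $B_j+B_{j'}\ne0$, because its mean over $q$ is $2\alpha(1-2\epsilon)\neq0$. For generic $z$ all the numbers $\kappa$ are then distinct.

Evaluate the integral by residues in $\zeta=e^{im_d}$. This shows that $c_j$ is algebraic in $\omega$. For generic $z$, the only poles that branch at $\omega=\alpha$ belong to the term with $m_1=\dots=m_{d-1}=0$. They are the two solutions $\zeta,1/\zeta$ of

$$
\omega=\Gamma_0(\zeta),\qquad\Gamma_0(\zeta)=\alpha+\nu(\zeta+1/\zeta-2).
$$

Continue a relation $\sum_je_jc_j=0$ around this branch point and subtract. The result is an identity in $\zeta$,

$$
\sum_je_j\sum_{\kappa=e^{\pm ik_d}}\Big[\frac{z}{z-\Gamma_0(\zeta)\Gamma_\kappa(\zeta)}-1\Big]=0,\qquad\Gamma_\kappa(\zeta)=z+\nu(\zeta-1)\Big(\kappa-\frac1{\kappa\zeta}\Big). \tag{24}
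$$

Each denominator has a nonzero root. A root shared by $\kappa\ne\kappa'$ requires $\Gamma_\kappa=\Gamma_{\kappa'}$, so $\zeta=1$ or $\zeta=-1/(\kappa\kappa')$. At $\zeta=1$ the denominator equals $z(1-\alpha)\neq0$. The other case requires

$$
z=\Gamma_0\big(-1/(\kappa\kappa')\big)\,(B_j+B_{j'}-z).
$$

This algebraic equation fails at $z=B_j+B_{j'}$ on every branch, so it holds for only finitely many $z$. For all other $z$ the poles in (24) cannot cancel, and every $e_j$ vanishes.

We need this independence in a uniform form. We use two standard consequences of Cartan's theory [11], in the manner of the Bautin ideal [12]. On a relatively compact subset, any family of holomorphic vector functions generates the same sheaf as a finite subfamily. On a polydisc, every bounded section of that sheaf is a holomorphic combination of the generators, with coefficients bounded on a smaller polydisc by a constant times its supremum.

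Apply these facts to the vectors $(c_j(\theta;\cdot))_j$, $\theta\in\Omega$. We obtain finitely many $\theta_l\in\Omega$ such that, on the polydisc of radius $3R$,

$$
c_j(\theta;q,\lambda)=\sum_lb_l(\theta;q,\lambda)\,c_j(\theta_l;q,\lambda). \tag{25}
$$

The $b_l$ are holomorphic in $(q,\lambda)$ and bounded uniformly in $\theta$. By independence we may add points so that the matrix $(c_j(\theta_l))$ has a minor $\Delta(q,\lambda)\not\equiv0$ involving all retained chains.

A class is *exceptional* if $\sin nk_d=0$, or if one of its retained modes lies in such a smaller polydisc and has $|\Delta|<\ell^{-C_r}$. For a large constant $C_r$ there are $O(\ell^{d-1})$ such classes. Indeed, near each point the real or imaginary part of $\Delta$, as a function of $k$, has a nonvanishing derivative of some order $m$ along a lattice direction. By divided differences, at most $m$ grid points on each line in that direction can satisfy $|\Delta|<\ell^{-m-1}$ there. Compactness finishes the count.

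Now fix a nonexceptional class and a vector $a$. Divide time into windows of length $2\tau$. Discard a window with center $t_0$ if the range $|t-t_0|\le4\tau$ leaves $[0,T]$, or if $\Phi'$ varies by more than $\xi$ on it. Since $\Phi$ is convex with bounded slope, this discards a total length at most $C\tau/\xi$.

In a remaining window, let $k_0$ attain the maximum in $\Phi(t_0)$. Put

$$
s=t-t_0,\qquad\tilde\lambda_k=\lambda_k-\lambda_{k_0},\qquad a_k(s)=a_ke^{-\lambda_kt_0-\Phi(t_0)-\tilde\lambda_ks}.
$$

Then $|a_{k_0}(s)|=1$, and $|a_k(s)|\le e^{4\xi\tau}$ for $|\operatorname{Re}s|\le4\tau$. Call $k$ *near* if $|\tilde\lambda_k|\le R$. All other modes satisfy $|a_k(s)|\le e^{-R\tau}$ for $|\operatorname{Re}s|\le2\tau$.

Treat the two arcs separately. For each, define the entire $\ell^2$-valued function

$$
J_{lm}(s)=\sum_{k\text{ near}}a_k(s)\,c(\theta_l,k)\,(\tilde\lambda_k/2R)^m,\qquad m=0,1,2,\dots
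$$

Replace the power in this sum by any function of $\tilde\lambda_k$ that is holomorphic and bounded by one on the disc of radius $2R$. By Parseval's identity, the result is a linear functional of $J$ of norm at most one. We use this twice.

First, (25) shows that $\sum_{\text{near}}a_k(s)c(\theta,k)$ is a linear functional of $J(s)$ of norm $O(1)$, uniformly for $\theta\in\Omega$.

Second, $J$ controls each near mode. The adjugate matrix of $\Delta$ isolates the chain containing it. Within that chain, the mode is isolated by the Lagrange polynomial

$$
\frac{T_n(x)-\cos nk_d}{(x-\cos k_d)\,T_n'(\cos k_d)},
$$

where $T_n$ is the Chebyshev polynomial and $x$ is $\cos k_d$ expressed as a function of $\lambda$. On our disc, $x$ stays within $CR$ of $[-1,1]$. Also $|T_n'(\cos k_d)|\ge n|\sin nk_d|\gtrsim1$. So this polynomial is $\lesssim e^{Cn\sqrt R}$, and

$$
\max_{k\text{ near}}|a_k(s)|\lesssim e^{Cn\sqrt R}\,\|J(s)\|. \tag{26}
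$$

The smooth subharmonic function $U=\ln\|J\|$ therefore obeys $|U|\le C\xi\tau$ for $|\operatorname{Re}s|\le4\tau$. Integrate $\nabla^2U$ and $\nabla^2(U+C\xi\tau)^2$ against a smooth cutoff. On the square $|\operatorname{Re}s|,|\operatorname{Im}s|\le2\tau$ this gives

$$
\iint\nabla^2U\le C\xi\tau,\qquad\iint|\nabla U|^2\le C\xi^2\tau^2.
$$

By averaging there is one $K\in[0,\sqrt\xi\,\tau]$ such that, on the line $\operatorname{Im}s=K$, the sums over all windows and both arcs satisfy

$$
\sum\int\nabla^2U\,ds=O(1),\qquad\sum\int|\nabla U|^2ds\le C\xi^{3/2}T. \tag{27}
$$

On this line define

$$
E_t(\theta)=\|J(s+iK)\|^{-1}\sum_{k\text{ near}}a_k(s+iK)\,c(\theta,k).
$$

These functions are holomorphic and uniformly bounded on $\Omega$. They have two further properties.

They vary slowly in time, up to a phase. The squared speed of $J$ in projective space is $\frac12\nabla^2U$, so by (27) its total path length is $O(\sqrt V)$. Hence for all but $o(V)$ times $t$, every $E_{t'}$ with $|t'-t|\le V^{1/8}$ equals $E_t$ times a phase, up to $o(1)$.

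They are also rarely small. Direct differentiation gives

$$
\frac{\|J'\|^2}{\|J\|^2}=|\nabla U|^2+\tfrac12\nabla^2U,\qquad\sum_l|E_t(\theta_l)|^2=1-\frac{\|J'\|^2}{4R^2\|J\|^2}.
$$

Moreover $J/\|J\|$ is $2R$-Lipschitz. By (27), the inequality $\sum_l|E_t(\theta_l)|^2\ge\frac14$ fails for at most $C\xi^{3/2}T/R^2+O(1)$ integer times in the retained windows. Call the set of remaining times $\mathcal G$. For $t\in\mathcal G$, the functions $E_t$ lie in a fixed compact family of nonzero holomorphic functions.

These two properties give a rank bound. Let $0\le\chi\le1$ be a smooth cutoff supported in the arc, with $\int\chi^2d\theta/2\pi\ge\frac12-\theta_0$. For $t,t'\in\mathcal G$ put

$$
\mathcal Y_{tt'}=\frac1Q\sum_\theta e^{i\theta(t'-t)}\chi^2\,\frac{\overline{E_t}\,E_{t'}}{|E_t|^2+s_0}.
$$

By compactness, a sufficiently small fixed $s_0>0$ gives $\mathcal Y_{tt}\ge\frac12-2\theta_0$. Smoothness in $\theta$ gives $\mathcal Y_{tt'}=O(|t-t'|^{-2})$. Slow variation and Parseval's identity then give $\|\mathcal Y\|_{HS}^2\le(\frac12+o(1))|\mathcal G|$.

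If $n_1$ singular values of $\mathcal Y$ exceed $\theta_0$, then $\operatorname{tr}\mathcal Y\le\sqrt{n_1}\,\|\mathcal Y\|_{HS}+\theta_0|\mathcal G|$. Hence $n_1\ge(\frac12-7\theta_0)|\mathcal G|$. The matrix with columns $e^{i\theta t}\chi E_t$ is a factor of $\mathcal Y$, and the other factor has norm $\lesssim1$. So it has at least $n_1$ singular values $\gtrsim1$.

The two arcs occupy disjoint rows. By our choice of constants, the direct sum $\mathcal T'$ of their two matrices has at least $T+1-\eta^6V$ singular values $\gtrsim1$.

Finally we recover $\mathcal T'$ from $\mathcal T$, using a Gaussian-windowed sampling formula [13]. Put

$$
\Xi_j=e^{-(j-iK)^2/\tau}\int_0^\pi e^{-i\vartheta(j-iK)}\frac{d\vartheta}{2\pi},\qquad|\Xi_j|\le e^{CK-j^2/\tau}.
$$

Poisson summation gives

$$
\sum_{j\in\mathbb Z}\Xi_je^{i\zeta(j-iK)}=\sqrt{\frac{\tau}{4\pi}}\sum_{m\in\mathbb Z}e^{2\pi mK}\int_0^\pi e^{-\tau(\zeta-\vartheta-2\pi m)^2/4}\,d\vartheta. \tag{28}
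$$

Take $\zeta=\theta+i\tilde\lambda_k$ with $k$ near. The right side equals one on the upper arc and zero on the lower arc, with error $\lesssim e^{CK-\theta_0^2\tau/8}$. Dropping the terms with $|j|>\tau$ costs no more. Integrating over $[-\pi,0]$ instead selects the lower arc.

Combine the columns $t+j$ of $\mathcal T$, $|j|\le\tau$, with coefficients $\Xi_j\max_k|a_k(s+j)|/\|J(s+iK)\|$. Then multiply the rows by $\chi e^{K\theta}$. By (26) and (28),

$$
\mathcal T'=\mathcal A\,\mathcal T\,\mathcal B+\mathcal E,\qquad\|\mathcal A\|\,\|\mathcal B\|\lesssim e^{C\sqrt\xi\,\tau},\qquad\|\mathcal E\|\lesssim e^{(C\sqrt\xi-R)\tau}+e^{(C\sqrt R-c_0)n}.
$$

The first error comes from (28) and the modes that are not near. The second comes from $c_n-c$. Both are exponentially small, by the order in which the constants were chosen. Since $C\sqrt\xi\,\tau<\beta V/2$, the matrix $\mathcal T$ has at least $T+1-\eta^6V$ singular values above $e^{-\beta V}$. This proves the rank property, and with it (16) and (5).

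In summary, under (2) and in two or more dimensions, the minimal pinning density at weak noise is set by the entropy $h$ alone. Each controller can remove about $\ln(1/\sigma)$ of entropy per step, and fixed controllers can use all of this capacity. The attenuation term $\ln(1/\epsilon)$ in (4) is a real obstruction for chains and for linearized lattices. In higher dimensions the nonlinearity removes it.

The result is asymptotic, and the scheme uses the full state and the evolution equations. It concerns holding the lattice near the homogeneous state; capture from arbitrary initial conditions is not treated. We have not determined the exact constant for $d=1$, or for couplings that produce multipliers $\gamma_k\ge1$.

---

[1] G. Hu and Z. Qu, Phys. Rev. Lett. **72** (1994) 68.

[2] R. O. Grigoriev, M. C. Cross and H. G. Schuster, arXiv:chao-dyn/9705001; Phys. Rev. Lett. **79** (1997) 2795. Eq. (4) follows the preprint.

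[3] D. A. Egolf and J. E. S. Socolar, arXiv:chao-dyn/9712018.

[4] R. O. Grigoriev and A. Handel, arXiv:nlin/0207023.

[5] F. Pasqualetti, S. Zampieri and F. Bullo, arXiv:1308.1201.

[6] A. Olshevsky, arXiv:1511.00205.

[7] H. Touchette and S. Lloyd, Phys. Rev. Lett. **84** (2000) 1156; G. N. Nair, R. J. Evans, I. M. Y. Mareels and W. Moran, IEEE Trans. Automat. Control **49** (2004) 1585; C. Kawan, arXiv:2003.06935.

[8] J.-M. Coron, Math. Control Signals Systems **5** (1992) 295.

[9] A. Li, S. P. Cornelius, Y.-Y. Liu, L. Wang and A.-L. Barabási, Science **358** (2017) 1042.

[10] H. Flanders, J. London Math. Soc. **37** (1962) 10.

[11] H. Grauert and R. Remmert, *Coherent Analytic Sheaves* (Springer, 1984) and *Theory of Stein Spaces* (Springer, 1979). The first fact is the Noether property. The second combines Theorem B, the closedness of submodules and the open mapping theorem.

[12] J.-P. Françoise and Y. Yomdin, J. Funct. Anal. **146** (1997) 185.

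[13] G. Schmeisser and F. Stenger, Sampl. Theory Signal Image Process. **6** (2007) 199.
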